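\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,hyperref}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Cay}{\mathrm{Cay}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\Q}{\mathrm{Q}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cU}{\mathcal{U}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title[The $m$-DCI property of quaternion and dihedral groups]
{A classification of generalized quaternion and dihedral groups with the $m$-DCI property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A finite group has the $m$-DCI property if any two of its isomorphic Cayley digraphs of valency $m$ are related by a group automorphism. Let $n\geq3$ and $1\leq m\leq 2n-1$. Xie, Feng and Xia showed that if the generalized quaternion group $\Q_{4n}$ has this property, then $n$ is odd and is not divisible by $p^2$ for any prime $p\leq m-1$. They obtained the converse for prime powers $n$. We prove the converse for all $n$, together with its analogue for dihedral groups. In particular, $\Q_{4n}$ is a DCI-group for every odd square-free $n$. This confirms a conjecture of P\'alfy, which was known when $3\nmid n$. For $n\neq9$ we also determine when $\Q_{4n}$ and $\D_{2n}$ are $m$-CI-groups.
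\end{abstract}
\maketitle

\section{Introduction}

All groups and digraphs below are finite. For a group $G$ and $S\subseteq G\setminus\{1\}$, the \emph{Cayley digraph} $\Cay(G,S)$ has vertex set $G$ and an arc from $g$ to $sg$ for all $g\in G$ and $s\in S$. Its \emph{valency} is $|S|$, and it is regarded as a graph when $S=S^{-1}$. We call $S$ a \emph{CI-subset}, and $\Cay(G,S)$ a \emph{CI-digraph}, if $\Cay(G,S)\cong\Cay(G,T)$ forces $T=S^\sigma$ for some $\sigma\in\Aut(G)$. The group $G$ has the \emph{$m$-DCI property} if all its Cayley digraphs of valency $m$ are CI-digraphs. It is an \emph{$m$-DCI-group} if this holds for all valencies up to $m$, and a \emph{DCI-group} if it holds for all valencies. Restricting to graphs gives the notions of \emph{$m$-CI-group} and \emph{CI-group}.

The subject began with a question of \'Ad\'am~\cite{Ad} on cyclic groups. Muzychuk~\cite{Mu1,Mu2} determined the cyclic DCI-groups and CI-groups. The classification of cyclic $m$-DCI-groups and $m$-CI-groups was completed by Kov\'acs and \v{S}inkovec~\cite{KSi}, following work of Li~\cite{Li} and Dobson~\cite{Do}.

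Less is known about the dihedral group $\D_{2n}$ of order $2n$ and the generalized quaternion group
\[
\Q_{4n}=\langle a,b\mid a^{2n}=1,\ b^2=a^n,\ a^b=a^{-1}\rangle,
\]
where $n\geq3$. Valencies at most $3$ were treated by Qu and Yu~\cite{QY} and by Ma~\cite{Ma}. The dihedral $4$-DCI-groups and $4$-CI-groups were found by Xie, Lu and Feng~\cite{XLF}, and the generalized quaternion $4$-CI-groups by Jin, Ma and Meng~\cite{JMM}. For general $m$, Xie, Feng and Kwon~\cite{XFK} (for $\D_{2n}$) and Xie, Feng and Xia~\cite{XFX} (for $\Q_{4n}$) gave a necessary condition for the $m$-DCI property. They proved it sufficient when $n$ is a prime power and left the general case open. Kov\'acs and Somlai~\cite{KSo} then showed that $\D_{2n}$ is a DCI-group when $n$ is odd and square-free. P\'alfy~\cite[Conjecture~2]{Pa} conjectured the same for $\Q_{4n}$, and Dobson and Morris~\cite{DM} recently proved this under the additional assumption $3\nmid n$.

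Our main result is that the necessary condition of \cite{XFK,XFX} is always sufficient. By taking complements, it is enough to consider $m\leq|G|/2-1$.

\begin{thm}\label{main1}
Let $G$ be $\Q_{4n}$ or $\D_{2n}$ with $n\geq3$, and let $1\leq m\leq|G|/2-1$. Then the following are equivalent:
\begin{enumerate}[{\rm (a)}]
\item $G$ has the $m$-DCI property;
\item $G$ is an $m$-DCI-group;
\item $n$ is odd, and $p^2\nmid n$ for every prime $p\leq m-1$.
\end{enumerate}
\end{thm}

The new implication is (c)$\Rightarrow$(b). It settles P\'alfy's conjecture.

\begin{cor}\label{cor1}
For $n\geq3$, the group $\Q_{4n}$ is a DCI-group if and only if $n$ is odd and square-free.
\end{cor}

Together with \cite{KSo} and \cite[Theorem~2]{Pa}, this determines the nonabelian DCI-groups that are not direct products of proper subgroups of coprime orders. They are $\Q_8$, $\mathrm{A}_4$, and the groups $\D_{2n}$ and $\Q_{4n}$ with $n\geq3$ odd and square-free.

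For graphs the two families have different thresholds. The case $m=4$ of the next theorem is in \cite{JMM,XLF}.

\begin{thm}\label{main2}
Let $m\geq2$ and $n\geq3$ with $n\neq9$.
\begin{enumerate}[{\rm (a)}]
\item $\Q_{4n}$ is an $m$-CI-group if and only if $n$ is odd and $p^2\nmid n$ for every prime $p$ with $2p+2\leq m$.
\item $\D_{2n}$ is an $m$-CI-group if and only if $n$ is odd and $p^2\nmid n$ for every prime $p$ with $p+2\leq m$.
\end{enumerate}
\end{thm}

The assumption $n\neq9$ is used only for necessity. The two omitted groups lie in the range of the census of CI-groups in \cite{HR}.

The proof starts with a reduction to solvable permutation groups. This step follows the pattern of Muzychuk~\cite{Mu3} and of Dobson, Morris, Muzychuk and Spiga~\cite{DMMS}, and it depends on the classification of finite simple groups. The usual obstacle after it is that a conjugating automorphism of a quotient digraph need not lift (see the introduction of \cite{DM}). We lift an isomorphism between the two regular subgroups instead, under a recursive condition that survives the induction (Lemma~\ref{extend}). The prime $3$ needs a separate analysis of blocks of size $4$ (Lemma~\ref{four}). The argument covers a wider class of groups (Theorem~\ref{general}) and does not use the square-free results of \cite{DM,KSo,Mu1,Mu2}.

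Section~2 collects the tools we need. Theorem~\ref{main1} is proved in Section~3 and Theorem~\ref{main2} in Section~4.

\section{Preliminaries}

Permutations act on the right. For a permutation group $X$ and a set $\Lambda$ of points, $X_\Lambda$ and $X_{(\Lambda)}$ are the setwise and pointwise stabilizers. If $\Lambda$ is invariant, $X^\Lambda$ is the group induced on it. The odd part of an integer $k$ is $k_{2'}$, and $R(G)$ is the group of right multiplications of $G$. We begin with Babai's criterion~\cite{Ba}.

\begin{pro}\label{babai}
The digraph $\Gamma=\Cay(G,S)$ is a CI-digraph if and only if all regular subgroups of $\Aut(\Gamma)$ isomorphic to $G$ are conjugate in $\Aut(\Gamma)$.
\end{pro}

The necessary conditions mentioned above are the first main theorems of \cite{XFK} and \cite{XFX}.

\begin{pro}\label{necessary}
In Theorem~{\rm\ref{main1}}, {\rm(a)} implies {\rm(c)}.
\end{pro}

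Part (a) of the next result is due to Jones~\cite{Jo}, and part (b) to M\"uller~\cite[Theorem~3.3]{Mul}. In both, $\PSL_d(\ell^f)$ acts on the points of its projective space, with $\ell$ prime.

\begin{pro}\label{primitive}
Let $F$ be a primitive permutation group of degree $k$.
\begin{enumerate}[{\rm (a)}]
\item Suppose that $k$ is odd and $F$ contains a $k$-cycle. Then either $k$ is prime and $F\leq\mathrm{AGL}_1(k)$, or $F$ is almost simple with socle $\mathrm{A}_k$, $\PSL_d(\ell^f)$, $\PSL_2(11)$ $(k=11)$, $\mathrm{M}_{11}$ $(k=11)$ or $\mathrm{M}_{23}$ $(k=23)$.
\item Suppose that $k$ is not a power of $2$ and $F$ contains an element with two cycles of length $k/2$. Then either $F$ is almost simple with socle $\mathrm{A}_k$, $\PSL_d(\ell^f)$, $\mathrm{A}_5$ $(k=10)$ or $\mathrm{M}_{22}$ $(k=22)$, or $F=\mathrm{M}_{k}$ with $k\in\{12,24\}$.
\end{enumerate}
\end{pro}

The following two results are needed only in Section~4. The first is from \cite{KSi}, where it is stated for $m\geq6$; the case $m=6$ covers smaller $m$. The second is \cite[Lemma~3.1]{XFK}.

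\begin{pro}\label{cyclic}
A cyclic group is an $m$-CI-group if its order is divisible neither by $8$ nor by $p^2$ for any odd prime $p$ with $2p+2\leq m$.
\end{pro}

\begin{pro}\label{twist}
Let $Z\unlhd G$ and $Z\leq M\leq G$, and let $\gamma\in\Aut(M)$ fix every coset of $Z$ in $M$. If $A\subseteq M\setminus\{1\}$ and $C\subseteq G\setminus Z$ is a union of cosets of $Z$, then $\Cay(G,A\cup C)\cong\Cay(G,A^\gamma\cup C)$.
\end{pro}

Call a group \emph{admissible} if it has the form
\[
G=H\rtimes\langle b\rangle,\qquad H\text{ cyclic of odd order},\quad |b|\in\{1,2,4\},\quad [H,b^2]=1.
\]
For odd $n$, both $\Q_{4n}$ and $\D_{2n}$ are admissible with $|H|=n$. Subgroups and quotients of admissible groups are admissible. Every subgroup of odd order lies in $H$ and is characteristic in $G$. The subgroup $H\langle b^2\rangle$ is cyclic and normal, and it contains every subgroup whose order is not divisible by $|b|$.

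\begin{lem}\label{basic}
Let $G=H\rtimes\langle b\rangle$ be admissible.
\begin{enumerate}[{\rm (a)}]
\item In a regular action of $G$, the even permutations form the subgroup $H\langle b^2\rangle$. They centralize $H$, and all odd permutations in $G$ act on $H$ by one and the same power map, whose square is trivial.
\item If $S$ is a CI-subset of $\langle S\rangle$, then it is a CI-subset of $G$.
\end{enumerate}
\end{lem}

\begin{proof}
If $b\neq1$, then $b$ has an odd number of cycles, all of even length. This gives (a).

Every subgroup of $G$ is conjugate to one of the form $L=H_0\rtimes\langle c\rangle$ with $H_0\leq H$ and $c\in\langle b\rangle$. So subgroups of equal order are conjugate. Up to an inner automorphism, an automorphism of $L$ normalizes $\langle c\rangle$. It is then the restriction of an automorphism $h\mapsto h^i$ $(h\in H)$, $b\mapsto b^{\pm1}$ of $G$. Hence every automorphism of a subgroup extends to $G$. If $\Cay(G,S)\cong\Cay(G,T)$, then $|\langle S\rangle|=|\langle T\rangle|$, and we may conjugate $T$ so that $\langle S\rangle=\langle T\rangle$. Part (b) follows.
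\end{proof}

\section{Proof of Theorem~\ref{main1}}

A \emph{pair} $(R,R')$ consists of two isomorphic admissible groups acting regularly on a set $\Omega$. We write $R=H\rtimes\langle b\rangle$, $R'=H'\rtimes\langle b'\rangle$ and $X=\langle R,R'\rangle$. The pair is \emph{reduced} if $\langle R,R'^x\rangle=X$ for all $x\in X$. Any pair becomes reduced when $R'$ is replaced by a conjugate $R'^x$, $x\in X$, that minimizes $|\langle R,R'^x\rangle|$. In a reduced pair we may replace $R'$ by any $X$-conjugate without changing $X$.

Let $\omega\in\Omega$, and let $\Sigma\subset\Lambda$ be blocks of $X$ containing $\omega$, with no block strictly between them. We use the following notation:
\begin{itemize}
\item $\overline\Omega$ is the set of translates of $\Sigma$, and bars denote the action on $\overline\Omega$;
\item $B\subseteq\overline\Omega$ is the set of translates contained in $\Lambda$, and $k=|B|$;
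\item $\cB$ is the set of translates of $B$, and $K$ is the kernel of $\overline X$ on $\cB$;
\item $F$ is the primitive group induced on $B$ by $X_\Lambda$.
\end{itemize}
We call $F$ a \emph{component} of $X$ of degree $k$.

\begin{lem}\label{solvable}
If $(R,R')$ is reduced, then every component of $X$ is solvable, and its degree is a prime or $4$. In particular, $X$ is solvable.
\end{lem}

\begin{proof}
The subgroups $H\cap R_\Sigma$ and $D=H\cap R_\Lambda$ are normal in $R$. Hence $\overline D$ is a cyclic subgroup of $K$ of order $k_{2'}$, and it is semiregular on $\overline\Omega$. The same holds for $D'=H'\cap R'_\Lambda$. If $k$ is odd, then $F$ therefore contains a $k$-cycle. If $k$ is even, then $R_\Sigma\leq H\langle b^2\rangle$ is normal in $R$, so $R_\Lambda$ induces a regular admissible group on $B$. By Lemma~\ref{basic}(a), $F$ then contains an odd permutation and an element with two cycles of length $k/2$.

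A solvable primitive group has prime power degree, and $8\nmid k$. So if $F$ is solvable, Proposition~\ref{primitive}(a) shows that $k$ is a prime or $4$. Suppose that $F$ is not solvable. Then $k$ is not a power of $2$, and $F$ is one of the almost simple groups in Proposition~\ref{primitive}. Let $F_0$ be its socle. We have $F\neq\mathrm{M}_{24}$ since $8\nmid k$, and $F\neq\mathrm{M}_{12}$ since this group has no odd permutation.

\medskip
\noindent{\bf Claim:} There is an odd prime $q\mid k$ such that, for any two semiregular cyclic subgroups $C_1,C_2\leq F$ of order $k_{2'}$, their subgroups of order $q$ are conjugate under $F_0$.

\smallskip
If $F_0=\mathrm{A}_k$, take any odd prime $q\mid k$. Semiregular groups of order $q$ are conjugate in $\mathrm{S}_k$. Each is normalized by an odd permutation, namely a product of $q$ transpositions if $k>q$ and a $(q-1)$-cycle if $k=q$. So they are conjugate under $\mathrm{A}_k$.

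By Sylow's theorem, the claim holds for any odd prime $q\mid k$ such that $q\nmid|F:F_0|$ and $F_0$ has cyclic Sylow $q$-subgroups. This covers the listed groups of degree $10$, $11$, $22$ and $23$, with $q=5$, $11$, $11$ and $23$. It also covers $\PSL_3(4)$, with $q=7$.

Let $F_0=\PSL_d(\ell^f)$, and suppose that $\ell^{fd}-1$ has a primitive prime divisor $q$. Then $q\mid k$, $q\nmid\ell^f-1$ and $q\equiv1\pmod{fd}$. So $q$ is odd and does not divide $|F:F_0|$, which is a divisor of $f\gcd(d,\ell^f-1)$. A Sylow $q$-subgroup of $\mathrm{GL}_d(\ell^f)$ lies in a Singer subgroup and so is cyclic. The preceding paragraph applies.

As $k$ is not a power of $2$, Zsigmondy's theorem leaves only $\PSL_2(8)$ and $\PSL_6(2)$. Take $q=3$. In the first case $|C_i|=9$ and $|F:F_0|$ divides $3$. So the subgroup of order $3$ of $C_i$ lies in $F_0$, whose Sylow $3$-subgroups are cyclic. In the second case $F=F_0=\mathrm{GL}_6(2)$, and $C_1$ and $C_2$ are Singer subgroups, hence conjugate. This proves the claim.

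\smallskip
Let $Z\leq\overline D$ and $Z'\leq\overline{D'}$ have order $q$. Since $1\neq Z^B\leq K^B\unlhd F$, the group $K^B$ is almost simple with socle $F_0$, and likewise on every member of $\cB$. Call two members of $\cB$ equivalent if they have the same pointwise stabilizer in $K$, and let $B_1,\dots,B_t$ represent the classes. These stabilizers have equal orders. Hence for $j\neq i$ the group $K_{(B_j)}$ induces a nontrivial normal subgroup of $K^{B_i}$, which contains the socle. The socle is perfect, so taking iterated commutators shows that $K\cap\bigcap_{j\neq i}K_{(B_j)}$ also induces a group containing it.

By the Claim, there is therefore $x\in K$ such that $Z$ and $Z'^x$ induce the same group on every $B_i$. They then induce the same group on every $C\in\cB$. The family $(Z^C)_{C\in\cB}$ is thus invariant under both $\overline R$ and $\overline{R'}^{\,x}$. These generate $\overline X$, because the pair is reduced. So $F$ normalizes the abelian group $Z^B\neq1$, a contradiction.

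Finally, $X$ embeds in the iterated wreath product of the components along a maximal chain of blocks, so it is solvable.
\end{proof}

Components of degree $4$ can occur in a reduced pair. The next lemma shows that they have a very restricted form.

\begin{lem}\label{four}
Let $(R,R')$ be reduced, and let $F$ be a component of degree $4$ such that $|\cB|$ is a power of $3$, possibly $1$. Let $V$ consist of the elements of $K$ that induce an element of the Klein four-group on every member of $\cB$. Then $F=\mathrm{S}_4$, and $V$ is transitive on each member of $\cB$. Moreover, $X$ has a block $\cC$ on $\cB$ with $B\in\cC\neq\cB$ such that $V_{(B)}$ is transitive on each member of $\cB\setminus\cC$.
\end{lem}

\begin{proof}
The group $R_\Lambda$ induces a regular cyclic group on $B$, so the primitive group $F$ is $\mathrm{S}_4$. The central involution $b^2$ of $R$ induces a double transposition on $B$, and hence on every member of $\cB$. Thus $v=\overline{b^2}$ lies in $V$, and similarly so does $v'=\overline{b'^2}$. Now $V$ is an elementary abelian normal subgroup of $\overline X$, and it induces the full Klein four-group on each member of $\cB$.

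If $V_{(B)}=1$, then $|V|=4$, and $X_\Lambda$ is transitive on the involutions of $V$. So $v'^x=v$ for some $x\in\overline X$. As the pair is reduced, $\overline X$ centralizes $v$, contrary to $F=\mathrm{S}_4$. Hence $V_{(B)}\neq1$.

For $C\in\cB$, let $\cU(C)$ be the set of the three subgroups of index $2$ in $V$ that contain $V_{(C)}$. Exactly one of them, say $U(C)$, contains $v$. Since $R$ centralizes $v$, the set
\[
\cC=\{C\in\cB\mid U(C)=U(B)\}=\{C\in\cB\mid U(B)\in\cU(C)\}
\]
is a block of $R$. The group $H$ induces a regular cyclic $3$-group on $\cB$, so it has just one block of each possible size containing $B$. By Lemma~\ref{solvable}, $X$ has a block of each of these sizes containing $B$. Hence $\cC$ is a block of $X$, and in particular it is $X_\Lambda$-invariant.

As $X_\Lambda$ is transitive on $\cU(B)$, it follows that $\cC=\{C\in\cB\mid U\in\cU(C)\}$ for \emph{every} $U\in\cU(B)$. If $C\in\cC$, then $\cU(C)=\cU(B)$, and so $V_{(C)}=V_{(B)}$. Since $V_{(B)}\neq1$, we get $\cC\neq\cB$. If $C\notin\cC$, then no subgroup of index $2$ contains both $V_{(B)}$ and $V_{(C)}$. Then $V=V_{(B)}V_{(C)}$, and $V_{(B)}$ is transitive on $C$.
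\end{proof}

\begin{lem}\label{orbits}
Let $(R,R')$ be reduced, let $P\neq1$ be a Sylow $p$-subgroup of $H$, and let $N$ be the product of the Sylow subgroups of $H$ for the primes greater than $p$. Suppose that $N\unlhd X$ and $N\leq H'$. If $p=3$, suppose also that $X$ has no component of degree $4$ with $\omega^N\subseteq\Sigma$. Then a Sylow $p$-subgroup $W$ of $X$ containing $P$ has the same orbits as $P$.
\end{lem}

\begin{proof}
Let $|P|=p^e$, and take a maximal chain of blocks from $\omega^N$ to $\Omega$. By Lemma~\ref{solvable}, exactly $e$ of its components have degree $p$, and the others have smaller degree. Hence the orbits of $W$ on the set of $N$-orbits have length at most $p^e$.

The abelian group $X/\mathrm{C}_X(N)$ is generated by the images of $b$ and $b'$, so $W$ centralizes $N$. An element of $W$ that stabilizes an $N$-orbit thus acts on it as an element of $N$. Being a $p$-element, it acts trivially there. So the orbits of $W$ on $\Omega$ also have length at most $p^e$.
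\end{proof}

We now introduce the condition that drives the induction. Let $(R,R')$ be a pair. An isomorphism $\theta\colon R\to R'$ is \emph{weakly good at $\omega$} if for every $r\in R$ there is an even permutation $y\in X_\omega$ with
\[
(\omega^r)^y=\omega^{\theta(r)}.
\]
In this case, for each block $\Lambda$ of $X$ containing $\omega$, we have $\theta(R_\Lambda)=R'_\Lambda$. So $\theta$ induces an isomorphism $\theta_\Lambda$ for the pair $((R_\Lambda)^\Lambda,(R'_\Lambda)^\Lambda)$ on $\Lambda$. Recursively, we call $\theta$ \emph{good at $\omega$} if it is weakly good at $\omega$ and $\theta_\Lambda$ is good at $\omega$ for every such block $\Lambda\neq\Omega$. Identity maps are good.

An admissible group $G$ is \emph{tame} if, for every pair $(R,R')$ with $R\cong G$, there are $x\in\langle R,R'\rangle$ and an isomorphism $R\to R'^x$ that is good at some point.

\begin{lem}\label{conjugate}
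Let $(R,R')$ be a pair of subgroups of $\Aut(\Gamma)$, where $\Gamma$ is a digraph on $\Omega$. If some isomorphism $\theta\colon R\to R'$ is weakly good at $\omega$, then $R$ and $R'$ are conjugate in $\Aut(\Gamma)$.
\end{lem}

\begin{proof}
The permutation $\varphi\colon\omega^r\mapsto\omega^{\theta(r)}$ conjugates $R$ to $R'$. For $r,s\in R$, the ordered pairs
\[
(\omega^r,\omega^{sr}),\quad(\omega,\omega^s),\quad(\omega,\omega^{\theta(s)}),\quad(\omega^{\theta(r)},\omega^{\theta(sr)})
\]
lie in a single $X$-orbit. Hence $\varphi\in\Aut(\Gamma)$.
\end{proof}

The next lemma is the main step. The block $\Phi$ in its proof is a standard device in this area; compare \cite[Definition~2.2 and Lemma~2.6]{DM}.

\begin{lem}\label{extend}
Let $(R,R')$ be a pair with $R=Z\rtimes M$ and $R'=Z'\rtimes M'$, where $Z\leq H$ and $Z'\leq H'$. Let $\theta\colon R\to R'$ be an isomorphism with $\theta(Z)=Z'$ and $\theta(M)=M'$. Assume that
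\begin{enumerate}[{\rm (i)}]
\item $Z$ and $Z'$ lie in an abelian normal subgroup $V$ of $X$ with the same orbits as $Z$, and $\omega^{\theta(z)}=\omega^z$ for all $z\in Z$;
\item $M$ and $M'$ have a common orbit $\Delta$ containing $\omega$, and the induced isomorphism $\theta_0\colon M^\Delta\to M'^\Delta$ is good at $\omega$.
\end{enumerate}
If $V=Z$, then $\theta$ is weakly good at $\omega$. If $|Z|$ is prime, then $\theta$ is good at $\omega$.
\end{lem}

\begin{proof}
We first show that $\theta$ is weakly good in both cases. The set
\[
\Phi=\{u\in\Omega\mid V_u=V_\omega\}
\]
is a block of $X$, and it is $V$-invariant. Let $r=gz$ with $g\in M$ and $z\in Z$, and put $u=\omega^g$ and $u'=\omega^{\theta(g)}$. We need an even element of $X_\omega$ that maps $u^z$ to $u'^{\theta(z)}$.

Put $\Delta_1=\Phi\cap\Delta$ if $u\in\Phi$, and $\Delta_1=\Delta$ otherwise. This is a block of $\langle M,M'\rangle^\Delta$ containing $\omega$ and $u$. By (ii), there is $y\in\langle M_{\Delta_1},M'_{\Delta_1}\rangle$ that fixes $\omega$, maps $u$ to $u'$, and is even on $\Delta_1$. Both $M_{\Delta_1}$ and $M'_{\Delta_1}$ are semiregular on $\Omega$ and regular on $\Delta_1$. So the sign of any of their elements on $\Omega$ is its sign on $\Delta_1$ raised to the power $|\Omega|/|\Delta_1|$. The same then holds for $y$, and $y$ is even on $\Omega$.

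Suppose that $u\notin\Phi$. Then $V\neq Z$, so $|Z|$ is prime. Also $u'\notin\Phi$, so $V_\omega$ moves $u'$ and is therefore transitive on $u'^V$. This orbit contains both $(u^z)^y$ and $u'^{\theta(z)}$. Hence $yw$ is the required element for a suitable $w\in V_\omega$. Here $w$ is even, because an abelian group with orbits of odd length has odd order.

Suppose that $u\in\Phi$. By (i), $\theta(z_1)z_1^{-1}\in V_\omega$ for every $z_1\in Z$, so $z_1$ and $\theta(z_1)$ agree on $\Phi$. Thus $M_{\Delta_1}$ and $M'_{\Delta_1}$ both normalize $Z^\Phi=Z'^\Phi$. By Lemma~\ref{basic}(a), their elements that are even on $\Omega$ centralize this group. Those that are odd on $\Omega$ act on it by a fixed power map whose square is trivial, and this map is the same for $R$ and $R'$ because $R\cong R'$. As $y$ is even, it centralizes $Z^\Phi$. Therefore $(u^z)^y=u'^z=u'^{\theta(z)}$, as required.

Now let $|Z|$ be prime. We prove that $\theta$ is good by induction on $|\Omega|$. Let $\Lambda\neq\Omega$ be a block of $X$ containing $\omega$, and put $L=R_\Lambda$ and $L'=R'_\Lambda=\theta(L)$.

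\smallskip
\noindent{\bf Case 1:} $Z\leq L$.

Here $L=Z\rtimes(M\cap L)$ and $L'=Z'\rtimes(M'\cap L')$. Condition (i) holds on $\Lambda$ with $V^\Lambda\cap\langle L,L'\rangle^\Lambda$ in place of $V$. Condition (ii) holds with $\Lambda\cap\Delta$ in place of $\Delta$, since this set is a block of $\langle M,M'\rangle^\Delta$ and $\theta_0$ is good. By induction, $\theta_\Lambda$ is good.

\smallskip
\noindent{\bf Case 2:} $Z\cap L=1$.

The union of the $V$-orbits meeting $\Lambda$ is a block of $X$. Its intersection $\Delta_2$ with $\Delta$ is thus a block of $\langle M,M'\rangle^\Delta$. Each $V$-orbit meets $\Delta$ exactly once and $\Lambda$ at most once. Matching points in the same $V$-orbit therefore gives a bijection $\Lambda\to\Delta_2$ fixing $\omega$. For $gz\in L$ with $g\in M$ and $z\in Z$, this bijection carries the actions of $gz$ and $\theta(gz)$ on $\Lambda$ to those of $g$ and $\theta(g)$ on $\Delta_2$. So it identifies $\theta_\Lambda$ with $(\theta_0)_{\Delta_2}$, which is good.
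\end{proof}

\begin{lem}\label{split}
Let $(R,R')$ be reduced, let $V$ be an abelian normal Hall subgroup of $X$ of odd order, and put $Z=V\cap R$. If $R/Z$ is tame, then after replacing $R'$ by an $X$-conjugate, the hypotheses {\rm(i)} and {\rm(ii)} of Lemma~{\rm\ref{extend}} hold for suitable $Z'$, $M$, $M'$, $\omega$ and $\theta$.
\end{lem}

\begin{proof}
Put $Z'=V\cap R'$. Then $Z$ and $Z'$ are Hall subgroups of $R$ and $R'$. The length of a $V$-orbit divides both $|V|$ and $|\Omega|$, so $V$, $Z$ and $Z'$ have the same orbits. Write $R=Z\rtimes M$ and $R'=Z'\rtimes M'$. As $X$ is solvable, Hall's theorem allows us to conjugate $R'$ so that $M$ and $M'$ lie in one complement $Y$ of $V$ in $X$.

A Hall subgroup of a point stabilizer, for the primes not dividing $|V|$, has order $|Y|/|M|$ and lies in a conjugate of $Y$. Hence $Y$ has an orbit $\Delta$ of length at most $|M|$. The semiregular groups $M$ and $M'$ must then be regular on $\Delta$. Since $M$ is tame, after conjugating $R'$ by an element of $\langle M,M'\rangle$ we obtain an isomorphism $\theta\colon M\to M'$ whose action on $\Delta$ is good at some $\omega\in\Delta$.

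The abelian group $V$ induces the same regular group on $\omega^V$ as do $Z$ and $Z'$. So the rule $\omega^{\theta(z)}=\omega^z$ defines an isomorphism $\theta\colon Z\to Z'$. For $g\in M$, the elements $g$ and $\theta(g)$ have the same order and hence the same sign. By Lemma~\ref{basic}(a), they act on $Z$ and $Z'$ by the same power map. Thus the two maps combine to an isomorphism $R\to R'$.
\end{proof}

\begin{lem}\label{tame}
Every admissible group with $|H|$ square-free is tame.
\end{lem}

\begin{proof}
We use induction on $|H|$, and we may assume that $(R,R')$ is reduced. If $H=1$, then either $R=R'$, or $R$ and $R'$ are distinct cyclic groups of order $4$. In the latter case they generate $\mathrm{S}_4$ and are conjugate in it. So we can use the identity map. Now let $p$ be the largest prime divisor of $|H|$, and let $P\leq H$ and $P'\leq H'$ have order $p$.

\smallskip
\noindent{\bf Case 1:} $p\geq5$, or $X$ has no component of degree $4$.

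Let $W$ be a Sylow $p$-subgroup of $X$ containing $P$, and conjugate $R'$ so that $P'\leq W$. By Lemma~\ref{orbits} with $N=1$, the orbits of $W$ have length $p$. So $W$, $P$ and $P'$ induce the same group on each such orbit $O$. The family of groups $P^O$ is therefore invariant under $R$ and $R'$, and hence under $X$. The elements of $X$ that induce an element of $P^O$ on every $O$ form an abelian normal $p$-subgroup. It contains $W$, so it equals $W$. Now Lemma~\ref{split} with $V=W$ and Lemma~\ref{extend} give a good isomorphism.

\smallskip
\noindent{\bf Case 2:} $p=3$, and $X$ has a component of degree $4$.

Here $|\Omega|=12$. By Lemma~\ref{four} we have $|\cB|=3$, so $\overline\Omega=\Omega$ and $\cC=\{B\}$. Thus the group $V_{(B)}$ of that lemma, which consists of even permutations, is transitive on both other members of $\cB$.

Write $R_B=\langle c\rangle$. Since $F=\mathrm{S}_4$, we can conjugate $R'$ by an element of $X_B$ so that $R'_B=\langle c'\rangle$, where $c'$ and $c$ agree on $B$. Choose generators $z$ of $H$ and $z'$ of $H'$ that agree on $\cB$. Then $\theta(c^iz^j)=c'^iz'^j$ defines an isomorphism $R\to R'$.

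The points $\omega^{c^iz^j}$ and $\omega^{c'^iz'^j}$ coincide if $3\mid j$. Otherwise they lie in the same member of $\cB\setminus\{B\}$. Hence $\theta$ is weakly good at $\omega$. A block containing $\omega$ and a point outside $B$ is $V_{(B)}$-invariant, so it contains a member of $\cB$ other than $B$. Its size is then a multiple of $4$ greater than $4$, so the block is $\Omega$. All other blocks containing $\omega$ lie in $B$, where $\theta$ induces the identity. Thus $\theta$ is good at $\omega$.
\end{proof}

We now allow repeated prime factors. For an admissible group $G=H\rtimes\langle b\rangle$, let $\pi(G)$ be the set of prime divisors $q$ of $|H|$ such that $p^2$ divides $|H|$ for some prime $p\leq q$. For $q\in\pi(G)$ and $S\subseteq G$, let $Z_q$ be the subgroup of order $q$ and put
\[
S_q=\{s\in S\mid sZ_q\not\subseteq S\}.
\]

\begin{lem}\label{criterion}
Let $G=H\rtimes\langle b\rangle$ be admissible, and let $\Gamma=\Cay(G,S)$ with $\langle S\rangle=G$. Suppose that
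\begin{enumerate}[{\rm (a)}]
\item $\langle S_q,Z_q\rangle=G$ for every $q\in\pi(G)$;
\item if $9$ divides $|H|$, then either $|S|\leq3$, or $S=S^{-1}$ and $|S|\leq7$.
\end{enumerate}
Then $\Gamma$ is a CI-digraph.
\end{lem}

\begin{proof}
Put $R=R(G)$, and identify $H$ with its image in $R$. Let $R'\cong G$ be a regular subgroup of $\Aut(\Gamma)$. By Proposition~\ref{babai}, it suffices to conjugate $R'$ to $R$ in $\Aut(\Gamma)$. So we may assume that $(R,R')$ is reduced.

We prove by downward induction on $p\in\pi(G)$ that the Sylow $p$-subgroup $P$ of $H$ is a normal Sylow subgroup of $X$. Let $N$ be as in Lemma~\ref{orbits}. By induction, $N$ is a normal Hall subgroup of $X$, and so $N\leq H'$.

Suppose that $p=3$ and that $X$ has a component of degree $4$ with $\omega^N\subseteq\Sigma$, where $\omega=1$. Then $9$ divides $|H|$ and $|\cB|$ is a power of $3$, so Lemma~\ref{four} applies. The members of $\overline\Omega$ are the cosets of the normal subgroup $R_\Sigma$. Hence $\Sigma$ has at most $|S|$ out-neighbors in the quotient digraph on $\overline\Omega$. The vertices covered by $\cC$ form a proper subgroup of $G$. So $\Sigma$ has an out-neighbor in some $B^h\notin\cC$ with $h\in H$. Since $V_{(B)}$ is transitive on $B^h$, all four elements of $B^h$ are out-neighbors of $\Sigma$, and $|S|\geq4$.

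If moreover $S=S^{-1}$, then there is also an edge between $B$ and $B^{h^{-1}}$. As $V$ is transitive on $B$, the vertex $\Sigma$ has a neighbor in $B^{h^{-1}}$. The group $H$ induces a regular group of odd order on $\cB$, with $\cC$ an orbit of a subgroup. So $B^{h^{-1}}\notin\cC$ and $B^{h^{-1}}\neq B^h$, which gives $|S|\geq8$. This contradicts (b).

Lemma~\ref{orbits} now shows that a Sylow $p$-subgroup $W\geq P$ of $X$ has the same orbits as $P$. Suppose that $W\neq P$. Then $\mathrm{N}_W(P)>P$, so some $x\in\mathrm{N}_W(P)\setminus\{1\}$ fixes a vertex. The $p$-element $x$ acts on $P$ by a power map with exponent congruent to $1$ modulo $p$. Hence it centralizes $Z_p$, and its set of fixed vertices is a union of cosets of $Z_p$.

Let $v$ be a vertex moved by $x$, and choose $y\in\langle x\rangle$ whose cycle through $v$ has length $p$. Write $v^y=v^c$ with $c\in P$, and $c^y=c^\mu$ with $\mu\equiv1\pmod p$. Applying $y$ repeatedly gives $c^{1+\mu+\dots+\mu^{p-1}}=1$. As $p$ is odd, this exponent is congruent to $p$ modulo $p^2$, so $c$ has order $p$. Consequently
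\begin{equation}\label{coset}
vZ_p=v^{\langle y\rangle}\subseteq v^{\langle x\rangle}.
\end{equation}

Let $x$ fix $u$, and let $s\in S_p$. If $x$ moved $su$, then by \eqref{coset} every element of $suZ_p=sZ_pu$ would be an out-neighbor of $u$. This contradicts $s\in S_p$. So the set of fixed vertices of $x$ is closed under left multiplication by $S_p\cup Z_p$. By (a) we get $x=1$, a contradiction.

Hence $P$ is a Sylow subgroup of $X$. Some $X$-conjugate of $R'$ then contains $P$ as a normal subgroup. Since the pair is reduced, $P\unlhd X$. This completes the induction.

The product $V$ of these Sylow subgroups is a cyclic normal Hall subgroup of $X$ contained in $R$. By Lemma~\ref{tame}, $R/V$ is tame. Lemmas~\ref{split} and~\ref{extend} give a weakly good isomorphism from $R$ to an $X$-conjugate of $R'$, and Lemma~\ref{conjugate} finishes the proof.
\end{proof}

\begin{thm}\label{general}
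Let $G=H\rtimes\langle b\rangle$ be admissible, and suppose that $p^2$ does not divide $|H|$ for any prime $p\leq m-1$. Then $G$ is an $m$-DCI-group.
\end{thm}

\begin{proof}
Let $|S|\leq m$. The hypothesis passes to subgroups, so by Lemma~\ref{basic}(b) we may assume that $\langle S\rangle=G$. Let $\Cay(G,T)\cong\Cay(G,S)$. Then $\langle T\rangle=G$, and it suffices to show that $S$ or $T$ is a CI-subset, or to find an automorphism mapping $S$ to $T$.

Every $q\in\pi(G)$ satisfies $q\geq m$. In particular, condition (b) of Lemma~\ref{criterion} holds for $S$ and $T$. If one of these sets contains no coset of $Z_q$ for any $q\in\pi(G)$, then condition (a) also holds for it, and we are done.

Otherwise $m$ is the least prime in $\pi(G)$, so $m^2$ divides $|H|$, and $S=sZ_m$ and $T=tZ_m$ for some $s,t\in G$. Then $G=\langle s\rangle Z_m$, so $m$ divides the order of $s$. Hence $Z_m\leq\langle s\rangle$ and $G=\langle s\rangle$. Likewise $G=\langle t\rangle$, and the automorphism $s\mapsto t$ maps $S$ to $T$.
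\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1} and Corollary~\ref{cor1}]
Theorem~\ref{general} gives (c)$\Rightarrow$(b). The implication (b)$\Rightarrow$(a) is trivial, and (a)$\Rightarrow$(c) is Proposition~\ref{necessary}. If $n$ is odd and square-free, then Theorem~\ref{general} applies to $\Q_{4n}$ for every $m$. The converse in Corollary~\ref{cor1} is the case $m=2n-1$ of (a)$\Rightarrow$(c).
\end{proof}

\section{Proof of Theorem~\ref{main2}}

We first construct the graphs needed for necessity.

\begin{lem}\label{examples}
Let $n\neq9$ be odd and divisible by $p^2$, where $p$ is a prime. Then $\Q_{4n}$ has a non-CI Cayley graph of valency $2p+2$, and $\D_{2n}$ has one of valency $p+2$.
\end{lem}

\begin{proof}
In either group write $H=\langle h\rangle$, and let $Z=\langle z\rangle$ with $z=h^{n/p}$. We choose $u\in\{1,\dots,p-1\}$ so that $g=h^pz^u$ satisfies
\begin{equation}\label{choice}
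\langle g\rangle=\langle h^p\rangle,\qquad g\neq h^{-p},\qquad g\neq h^{p^2-p}.
\end{equation}
Since $g=(h^p)^{1+un/p^2}$, each condition excludes at most one value of $u$. So the choice is possible for $p\geq5$. For $p=3$, the failure of either of the last two conditions would give $h^3\in Z$ and hence $n=9$. So the choice is possible then too. Note that $g\neq h^p$, and that $\gamma\colon h^p\mapsto g$ defines an automorphism of $\langle h^p\rangle$ fixing every coset of $Z$.

In $\Q_{4n}$, let
\[
S=hZ\cup h^{-1}Z\cup\{h^p,h^{-p}\},\qquad T=hZ\cup h^{-1}Z\cup\{g,g^{-1}\}.
\]
These sets give isomorphic graphs of valency $2p+2$, by Proposition~\ref{twist}. An automorphism mapping $S$ to $T$ preserves $\langle h^p\rangle$. So it sends $h^p$ to $g^{\pm1}$ and sends $h$ into $h^{\pm1}Z$. The latter means that it sends $h^p$ to $h^{\pm p}$, so $g=h^{\pm p}$, a contradiction.

In $\D_{2n}=\langle h,b\rangle$, extend $\gamma$ to $\langle h^p,b\rangle$ by fixing $b$, and let
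\[
S=bhZ\cup\{b,bh^p\},\qquad T=bhZ\cup\{b,bg\}.
\]
Proposition~\ref{twist} again gives isomorphic graphs, now of valency $p+2$. Suppose that $S^\sigma=T$ with $\sigma\in\Aut(\D_{2n})$. Then $\sigma$ stabilizes $bhZ$, which is the only coset of $Z$ contained in $S$ or $T$. If $b^\sigma=b$, then $h^\sigma\in hZ$, so $bg=(bh^p)^\sigma=bh^p$, a contradiction. If $b^\sigma=bg$, then $h^\sigma\in g^{-1}hZ=h^{1-p}Z$. So $b=(bh^p)^\sigma=bgh^{p-p^2}$, contrary to \eqref{choice}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
Suppose that $n$ is even. In $\Q_{4n}$, the sets $\{b^{\pm1}\}$ and $\{a^{\pm n/2}\}$ both give disjoint unions of $4$-cycles, but $\langle a\rangle$ is characteristic. In $\D_{2n}$, a central and a noncentral involution both give perfect matchings. So neither group is a $2$-CI-group. Together with Lemma~\ref{examples}, this proves necessity.

For sufficiency, let $S=S^{-1}$ be a subset with $|S|\leq m$. By Lemma~\ref{basic}(b), it is enough to show that $S$ is a CI-subset of $G=\langle S\rangle$. If $G$ is cyclic, this follows from Proposition~\ref{cyclic}. So let $G=H\rtimes\langle b\rangle$ be noncyclic, with $b$ inverting $H$. If $\pi(G)$ is empty, then Lemma~\ref{criterion} applies. Otherwise let $p$ be the least element of $\pi(G)$, so that $p^2$ divides $|H|$. Then $|S|\leq2p+1$ in part (a) and $|S|\leq p+1$ in part (b). In both parts, condition (b) of Lemma~\ref{criterion} holds. Note that inversion permutes the cosets of $Z_q$ contained in $S$, and that any coset it stabilizes contains an involution.

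\smallskip
\noindent{\bf Case 1:} $|b|=4$.

Here $b^2$ is the only involution of $G$, and every element outside $H\langle b^2\rangle$ has square $b^2$. Let $q\in\pi(G)$. Suppose that $S$ contains a coset $sZ_q\neq s^{-1}Z_q$. Then $q=p$ and $S\subseteq sZ_p\cup s^{-1}Z_p\cup\{b^2\}$. As $G$ is not cyclic, $s\notin H\langle b^2\rangle$. Then $G=\langle s\rangle Z_p$ has order $4p$, a contradiction.

Hence $S\setminus S_q\subseteq b^2Z_q$. So $S_q$ contains an element outside $H\langle b^2\rangle$, and $b^2\in\langle S_q\rangle$. Therefore $\langle S_q,Z_q\rangle=G$, and $S$ is a CI-subset by Lemma~\ref{criterion}.

\smallskip
\noindent{\bf Case 2:} $|b|=2$.

Let $\Cay(G,T)\cong\Cay(G,S)$. By Lemma~\ref{criterion}, we may assume that each of $S$ and $T$ contains a coset of $Z_q$ for some $q\in\pi(G)$. Since $|S|\leq p+1$, we have $q=p$, and the coset in $S$ is stabilized by inversion. As $S$ generates $G$, it follows that $S=cZ_p\cup\{d\}$ with involutions $c$ and $d$. Now $\langle cd\rangle Z_p=H$ and $p^2$ divides $|H|$, so $\langle cd\rangle=H$. Similarly, $T=c_1Z_p\cup\{d_1\}$ with involutions $c_1$ and $d_1$ such that $\langle c_1d_1\rangle=H$. The automorphism of $G$ given by $c\mapsto c_1$ and $d\mapsto d_1$ maps $S$ to $T$.
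\end{proof}

\end{document}
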